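\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf A short proof of the overlap formula for the open XXZ spin chain at $\boldsymbol{\Delta=-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hagendorf and Parez found a determinant formula for the overlap between the ground state of an open XXZ chain at $\Delta=-\frac12$ and the tensor product of the ground states of two shorter chains. A short proof of this formula is given. The ground state is shown to be a multiple of the orthogonal projection of a product of dimers onto the kernel of an entry of the six-vertex monodromy matrix. As a consequence the overlap factorises, and each factor is an elementary constant term. The argument applies to any number of subchains, and thus proves the multipartite formula conjectured by Hagendorf and Li\'enardy.
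\end{abstract}

\tableofcontents

\section{Introduction and results}
\label{sec:Introduction}

Cutting a quantum spin chain in two changes its ground state, and the size of this change is a probe of entanglement and of quantum criticality. Dubail and St\'ephan \cite{DS} measure it by the \textit{logarithmic bipartite fidelity}: minus the logarithm of the squared overlap between the normalised ground states of the cut and the uncut chain.

For interacting chains, such overlaps are rarely known at finite length. One exception is the XXZ chain with anisotropy $\Delta=-\frac12$ and Hamiltonian
\begin{equation}
  \label{eqn:H}
  H_N=-\frac12\sum_{i=1}^{N-1}\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\frac12\sigma_i^z\sigma_{i+1}^z\right)+p\,\sigma_1^z+\bar p\,\sigma_N^z,
  \qquad p=\frac14-\frac x2,\quad \bar p=\frac14-\frac1{2x},
\end{equation}
where $x>0$. At $x=1$ this chain is supersymmetric, and Hagendorf and Li\'enardy used cohomology to factorise its overlaps \cite[Theorem 5.9]{HL17}. They later constructed the ground state for all $x$, and conjectured a formula for the overlaps with any number of subchains \cite[Section 2]{HL21}. Hagendorf and Parez proved this formula for two subchains \cite[Theorem 1.1]{HP}. The aim of the present article is to give a simpler proof of their theorem.

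\subsubsection*{The ground state}

For a chain of length $N$, we write $N=2n+\delta$ with $\delta\in\{0,1\}$. We take two facts about the ground state from \cite{HL21}. First, in the sector with $n$ down spins, the lowest eigenvalue of $H_N$ is simple and equals
\begin{equation}
  \label{eqn:E}
  E_N=-\frac{3N-1}{4}-\frac{(1-x)^2}{2x}
\end{equation}
\cite[Theorem 1]{HL21}. The \textit{ground-state vector} $\ket{\psi_N}$ is the corresponding eigenvector whose component along $\ket{\dn\cdots\dn\up\cdots\up}$ is $1$. We set $\ket{\psi_0}=1$.

Second, the component of $\ket{\psi_N}$ with down spins at the sites $a_1<\dots<a_n$ is the coefficient of $u_1^{N-a_n}u_2^{N-a_{n-1}}\cdots u_n^{N-a_1}$ in the polynomial
\begin{equation}
  \label{eqn:Phi}
  \Phi=\prod_{k=1}^n(u_k+x)(1+u_k+u_k^2)^{\delta}\prod_{1\leqslant i\leqslant j\leqslant n}(1-u_iu_j)\prod_{1\leqslant i<j\leqslant n}(u_j-u_i)(1+u_i+u_j)(1+u_j+u_iu_j).
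\end{equation}
This is the case $\tau=1$ of the integral formula of \cite[Section 5.2]{HL21}, which is restated in \cite[Section 2.1]{LW}.

\subsubsection*{Finite-size results}

Let $N_1,\dots,N_m\geqslant 0$ be integers with sum $N$, and consider the overlap
\begin{equation}
  \mathcal O_{N_1,\dots,N_m}=\bra{\psi_N}\bigl(\ket{\psi_{N_1}}\otimes\cdots\otimes\ket{\psi_{N_m}}\bigr).
\end{equation}
If more than one $N_k$ is odd, the two vectors have different numbers of down spins and the overlap vanishes. In the other cases it involves the numbers
\begin{equation}
  \gamma_{2k}=\frac1{2^k}\prod_{i=1}^k\frac{(6i-2)!\,(2i-1)!}{(4i-2)!\,(4i-1)!},\qquad
  \gamma_{2k+1}=\prod_{i=0}^{k}\frac{(3i+1)\,(6i)!\,(2i)!}{(4i)!\,(4i+1)!}.
\end{equation}
These are the numbers $A_{\mathrm V}(2k+1)$ and $N_8(2k+2)$ that count vertically-symmetric alternating sign matrices and cyclically-symmetric transpose complement plane partitions.

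\begin{theorem}
  \label{thm:Main}
  If at most one of $N_1,\dots,N_m$ is odd and $N=N_1+\dots+N_m=2n+\delta$, then
  \begin{equation}
    \mathcal O_{N_1,\dots,N_m}=\gamma_{N_1}\cdots\gamma_{N_m}P_N,\qquad
    P_N=\det_{i,j=1}^n\left((x-1)^2\binom{i+j-2+\delta}{2j-i-1+\delta}+x\binom{i+j+\delta}{2j-i+\delta}\right).
  \end{equation}
\end{theorem}

The case $m=2$ is \cite[Theorem 1.1]{HP}, with its two parities written as one formula. The general case is the conjecture of \cite{HL21}; we know of no earlier proof for $m\geqslant3$ and $x\neq1$. Both sides are polynomials in $x$, so the identity extends to all complex $x$.

The proof in \cite{HP} deforms the overlap into a Laurent polynomial in $N$ spectral parameters, using a solution to the boundary quantum Knizhnik-Zamolodchikov equations. It establishes symmetries, degree bounds and reduction relations for this polynomial, and identifies it by induction with a product of three symplectic characters. It then computes a singular limit by means of Okada's determinant formula and multiple contour integrals.

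We need none of these steps and use no result of \cite{HP}. Instead, we find a subspace of the space of states that contains the ground state and is stable under tensor products. On this subspace, the overlap with the ground state is proportional to the overlap with a product of dimers. This reduces $\mathcal O_{N_1,\dots,N_m}$ to quantities that are linear in the ground state. The reduction requires only the simplicity of $E_N$ and computations on two and three sites.

Our external inputs are the two facts recalled above, which come from the construction of the ground state that also underlies \cite{HP}, and the classical determinant evaluation \eqref{eqn:MRR}, which is used in \cite{HP} too.

\subsubsection*{Outline}

In Section~\ref{sec:Factorisation}, we construct the subspace and factorise the overlap. In Section~\ref{sec:Dimers}, we evaluate the factors and prove Theorem~\ref{thm:Main}. We close with a few remarks in Section~\ref{sec:Conclusion}.

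\section{The ground state as a projected dimer state}
\label{sec:Factorisation}

We fix our notation in Section~\ref{sec:Notations}. In Section~\ref{sec:Subspace}, we define an invariant subspace $W_N$ of the Hamiltonian, and in Section~\ref{sec:Form} a linear form $\epsilon_N$ on it. In Section~\ref{sec:Overlap}, we show that this form is proportional to the overlap with the ground state.

The model for the construction is the quantum-group invariant chain \cite{PS}, which corresponds to $x=\mathrm e^{\mathrm i\pi/3}$. Its ground state is a combination of link patterns, and any two link patterns have the same overlap because the loop weight is one. The space $W_N$ replaces the span of the link patterns, and $\epsilon_N$ the sum of the coefficients. This analogy is not used in the proofs.

\subsection{Notations}
\label{sec:Notations}

Let $V=\mathbb R^2$ have the orthonormal basis $\ket\up,\ket\dn$, and let $V^N=V^{\otimes N}$, with $V^0=\mathbb R$. Bras are transposes of kets. The Hamiltonian is the real symmetric operator $H_N=\sum_{i=1}^{N-1}h_{i,i+1}+p\sigma_1^z+\bar p\sigma_N^z$, where $h$ acts as $\frac14$ on $\ket{\up\up}$ and $\ket{\dn\dn}$, and
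\begin{equation}
  h\ket{\dn\up}=-\tfrac14\ket{\dn\up}-\ket{\up\dn},\qquad h\ket{\up\dn}=-\tfrac14\ket{\up\dn}-\ket{\dn\up}.
\end{equation}

We use the six-vertex model with weights $1$, $-x$ and $c=\sqrt{1-x+x^2}>0$. Its Lax matrix is
\begin{equation}
  L=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
  A=\diag(1,-x),\quad B=c\ket\dn\bra\up,\quad C=c\ket\up\bra\dn,\quad D=\diag(-x,1).
\end{equation}
Let $L_i$ be the copy of $L$ whose entries act on the site $i$. The monodromy matrix is
\begin{equation}
  T_N=L_N\cdots L_1=\begin{pmatrix}\mathcal A_N&\mathcal B_N\\\mathcal C_N&\mathcal D_N\end{pmatrix}.
\end{equation}
Splitting this product in two gives
\begin{equation}
  \label{eqn:Coproduct}
  \mathcal C_{N+N'}=\mathcal A_N\otimes\mathcal C_{N'}+\mathcal C_N\otimes\mathcal D_{N'}.
\end{equation}
On two sites, $\mathcal A_2=A\otimes A+C\otimes B$ and $\mathcal C_2=A\otimes C+C\otimes D$ act as follows:
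\begin{equation}
  \label{eqn:TwoSites}
  \begin{array}{c|cccc}
    &\ket{\up\up}&\ket{\dn\up}&\ket{\up\dn}&\ket{\dn\dn}\\[2pt]\hline
    \rule{0pt}{12pt}\mathcal A_2&\ket{\up\up}&-x\ket{\dn\up}+c^2\ket{\up\dn}&-x\ket{\up\dn}&x^2\ket{\dn\dn}\\[2pt]
    \mathcal C_2&0&-cx\ket{\up\up}&c\ket{\up\up}&c\ket{\up\dn}-cx\ket{\dn\up}
  \end{array}
\end{equation}
Reversing all spins turns $\mathcal A_2$ into $\mathcal D_2$, and $\mathcal C_2$ into $\mathcal B_2$.

\subsection{An invariant subspace}
\label{sec:Subspace}

Let $W_N\subset V^N$ be the space of vectors that have $n=\lfloor N/2\rfloor$ down spins and are annihilated by $\mathcal C_N$. By \eqref{eqn:Coproduct},
\begin{equation}
  \label{eqn:Tensor}
  W_N\otimes W_{N'}\subset W_{N+N'}\quad\text{unless $N$ and $N'$ are both odd.}
\end{equation}
The space $W_1$ is spanned by $\ket\up$, and $W_2$ by
\begin{equation}
  \ket\kappa=\ket{\dn\up}+x\ket{\up\dn}.
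\end{equation}
Since $\mathcal C_3\ket{\up\up\dn}\neq0$, the space $W_3$ has dimension two. It is therefore spanned by $\ket{\kappa\up}=\ket\kappa\otimes\ket\up$ and $\ket{\up\kappa}=\ket\up\otimes\ket\kappa$.

\begin{lemma}
  \label{lem:Invariance}
  For each $N\geqslant1$, we have $H_NW_N\subset W_N$.
\end{lemma}
\begin{proof}
  We use Sutherland's telescoping argument \cite{Su}. Let
  \begin{equation}
    M=\begin{pmatrix}A'&0\\0&D'\end{pmatrix},\qquad A'=\diag(2p,2x\bar p),\quad D'=\diag(2x\bar p,2p),
  \end{equation}
  where $2p=\frac12-x$ and $2x\bar p=\frac x2-1$. We claim that
  \begin{equation}
    \label{eqn:Sutherland}
    [h_{1,2},L_2L_1]=L_2M_1-M_2L_1.
  \end{equation}
  The first column of this identity reads $[h,\mathcal A_2]=A'\otimes A-A\otimes A'$ and $[h,\mathcal C_2]=A'\otimes C-C\otimes D'$. By \eqref{eqn:TwoSites}, both sides of the first equation equal $c^2(\ket{\up\dn}\bra{\up\dn}-\ket{\dn\up}\bra{\dn\up})$, and both sides of the second equal
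  \begin{equation}
    2cp\bigl(\ket{\up\up}\bra{\up\dn}-\ket{\up\dn}\bra{\dn\dn}\bigr)+2cx\bar p\bigl(\ket{\dn\up}\bra{\dn\dn}-\ket{\up\up}\bra{\dn\up}\bigr).
  \end{equation}
  The second column follows by spin reversal. Summing \eqref{eqn:Sutherland} over the bonds, we obtain
  \begin{equation}
    \label{eqn:Telescope}
    \Bigl[\sum_ih_{i,i+1},T_N\Bigr]=L_N\cdots L_2M_1-M_NL_{N-1}\cdots L_1.
  \end{equation}

  The lower left entry of the right-hand side involves only the first column of $M_1$ and the second row of $M_N$. These are obtained from the corresponding entries $S$ of $L$ by the substitutions
  \begin{equation}
    \begin{aligned}
      S&\mapsto\phantom{-}\bar p\,\sigma^zS+p\,S\sigma^z+(p-\bar p)S&&\text{in the first column, }(A,C)\mapsto(A',0),\\
      S&\mapsto-p\,\sigma^zS-\bar p\,S\sigma^z+(p-\bar p)S&&\text{in the second row, }(C,D)\mapsto(0,D').
    \end{aligned}
  \end{equation}
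  The two terms with the factor $p-\bar p$ cancel in \eqref{eqn:Telescope}, and we are left with
  \begin{equation}
    \mathcal C_NH_N=\Bigl(\sum_ih_{i,i+1}-\bar p\,\sigma_1^z-p\,\sigma_N^z\Bigr)\mathcal C_N.
  \end{equation}
  Hence, $H_N$ preserves the kernel of $\mathcal C_N$. It also preserves the number of down spins.
\end{proof}

\subsection{A multiplicative linear form}
\label{sec:Form}

We introduce the two dimer co-vectors
\begin{equation}
  \bra\lambda=(1-x)\bra{\dn\up}+\bra{\up\dn},\qquad
  \bra\rho=\frac1x\bra{\dn\up}+\frac{x-1}{x^2}\bra{\up\dn}.
\end{equation}
They are chosen so that, by \eqref{eqn:TwoSites},
\begin{equation}
  \label{eqn:Kappa}
  \bra\kappa\mathcal A_2=-x^2\bra\lambda,\qquad\bra\kappa\mathcal D_2=-x^2\bra\rho,\qquad\bra\kappa\mathcal C_2=0.
\end{equation}
Let $\ell=\bra\lambda\otimes1$ and $r=1\otimes\bra\rho$ be the maps $V^N\to V^{N-2}$ that contract the two leftmost and the two rightmost sites, respectively.

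\begin{lemma}
  \label{lem:Form}
  For $N\geqslant2$, the maps $\ell$ and $r$ send $W_N$ into $W_{N-2}$. For $N\geqslant0$, the co-vectors
  \begin{equation}
    \label{eqn:Covectors}
    \bra\lambda^{\otimes k}\otimes\bra\up^{\otimes\delta}\otimes\bra\rho^{\otimes(n-k)},\qquad0\leqslant k\leqslant n,
  \end{equation}
  all have the same restriction $\epsilon_N$ to $W_N$. If $v\in W_N$, $v'\in W_{N'}$ and $N,N'$ are not both odd, then
  \begin{equation}
    \label{eqn:Multiplicative}
    \epsilon_{N+N'}(v\otimes v')=\epsilon_N(v)\,\epsilon_{N'}(v').
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eqn:Coproduct} and \eqref{eqn:Kappa}, we have
  \begin{equation}
    (\bra\kappa\otimes1)\,\mathcal C_N=-x^2\,\mathcal C_{N-2}\,\ell,\qquad(1\otimes\bra\kappa)\,\mathcal C_N=-x^2\,\mathcal C_{N-2}\,r.
  \end{equation}
  Since $\ell$ and $r$ each remove one down spin, the first statement follows.

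  To compare the co-vectors with indices $k$ and $k+1$, we apply $\ell^kr^{n-k-1}$, which sends $W_N$ into $W_{2+\delta}$. It is thus enough to treat $N=2$ and $N=3$. For $N=2$, we have $\langle\lambda|\kappa\rangle=\langle\rho|\kappa\rangle=1$. For $N=3$, both $\bra\lambda\otimes\bra\up$ and $\bra\up\otimes\bra\rho$ take the value $1$ on both $\ket{\kappa\up}$ and $\ket{\up\kappa}$.

  Finally, we represent $\epsilon_{N+N'}$ by a co-vector that begins with $\bra\lambda^{\otimes N/2}$ if $N$ is even, and by one that ends with $\bra\rho^{\otimes N'/2}$ otherwise. In either case, \eqref{eqn:Multiplicative} is immediate.
\end{proof}

\begin{proposition}
  \label{prop:Eigenform}
  For each $N\geqslant1$ and $v\in W_N$, we have $\epsilon_N(H_Nv)=E_N\,\epsilon_N(v)$.
\end{proposition}
\begin{proof}
  Let $\hat H_N=H_N-E_N$. We have $\hat H_1\ket\up=0$. In the sectors with one down spin, with the basis ordered by the position of that spin,
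  \begin{equation}
    \hat H_2=\begin{pmatrix}x&-1\\-1&x^{-1}\end{pmatrix},\qquad
    \hat H_3=\begin{pmatrix}1+x&-1&0\\-1&1&-1\\0&-1&1+x^{-1}\end{pmatrix}.
  \end{equation}
  Hence $\hat H_2\ket\kappa=0$, which settles $N=1,2$, and
  \begin{equation}
    \label{eqn:ThreeSites}
    \hat H_3\ket{\kappa\up}=-\hat H_3\ket{\up\kappa}=\ket{\kappa\up}-\ket{\up\kappa}.
  \end{equation}

  For $N\geqslant3$, consider the map
  \begin{equation}
    G_N=\ell\hat H_N-\hat H_{N-2}\,\ell=\ell\left(p\sigma_1^z+h_{1,2}+h_{2,3}+\tfrac32\right)-p\sigma_1^z\,\ell.
  \end{equation}
  The last expression involves only the first three sites, so that $G_N=G_3\otimes1$. By Lemmas~\ref{lem:Invariance} and~\ref{lem:Form}, $G_N$ sends $W_N$ into $W_{N-2}$. Moreover, $G_3$ vanishes on $W_3$, because of \eqref{eqn:ThreeSites}, $\ell\ket{\kappa\up}=\ell\ket{\up\kappa}=\ket\up$ and $\hat H_1\ket\up=0$.

  We claim that $\epsilon_{N-2}(G_Nv)=0$ for all $v\in W_N$. If $N=2n+1$, then $r^{n-1}v\in W_3$, and therefore
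  \begin{equation}
    \epsilon_{N-2}(G_Nv)=\bra\up r^{n-1}G_Nv=\bra\up G_3\,r^{n-1}v=0.
  \end{equation}
  If $N$ is even, then $v\otimes\ket\up\in W_{N+1}$, and \eqref{eqn:Multiplicative} reduces the claim to the odd case:
  \begin{equation}
    \epsilon_{N-2}(G_Nv)=\epsilon_{N-1}\bigl(G_Nv\otimes\ket\up\bigr)=\epsilon_{N-1}\bigl(G_{N+1}(v\otimes\ket\up)\bigr)=0.
  \end{equation}
  Since $\epsilon_N=\epsilon_{N-2}\circ\ell$ on $W_N$, the claim gives $\epsilon_N(\hat H_Nv)=\epsilon_{N-2}(\hat H_{N-2}\,\ell v)$. As $\ell v\in W_{N-2}$, the right-hand side vanishes by induction.
\end{proof}

\subsection{The overlap}
\label{sec:Overlap}

Let $\ket{\kappa_N}=\ket\up^{\otimes\delta}\otimes\ket\kappa^{\otimes n}$. By \eqref{eqn:Tensor} and \eqref{eqn:Multiplicative}, this vector belongs to $W_N$ and $\epsilon_N(\kappa_N)=1$.

\begin{theorem}
  \label{thm:Projection}
  For each $N\geqslant0$, the ground-state vector belongs to $W_N$, and
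  \begin{equation}
    \langle\psi_N|v\rangle=\langle\psi_N|\kappa_N\rangle\,\epsilon_N(v)\quad\text{for all }v\in W_N.
  \end{equation}
\end{theorem}
\begin{proof}
  The case $N=0$ is trivial. For $N\geqslant1$, let $\phi\in W_N$ be the vector with $\langle\phi|v\rangle=\epsilon_N(v)$ for all $v\in W_N$. It is the orthogonal projection onto $W_N$ of any of the dimer states \eqref{eqn:Covectors}, and it is non-zero because $\epsilon_N(\kappa_N)=1$.

  The vector $(H_N-E_N)\phi$ lies in $W_N$ by Lemma~\ref{lem:Invariance}. It is also orthogonal to $W_N$, by the symmetry of $H_N$ and Proposition~\ref{prop:Eigenform}. Hence, it vanishes. Since $E_N$ is simple in the sector with $n$ down spins, $\ket{\psi_N}$ is a multiple of $\phi$. Pairing with $\ket{\kappa_N}$ determines the factor.
\end{proof}

If at most one of $N_1,\dots,N_m$ is odd, then $\ket{\psi_{N_1}}\otimes\cdots\otimes\ket{\psi_{N_m}}$ belongs to $W_N$ by Theorem~\ref{thm:Projection} and \eqref{eqn:Tensor}. Applying the theorem to this vector and using \eqref{eqn:Multiplicative}, we obtain the factorisation
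\begin{equation}
  \label{eqn:Factorisation}
  \mathcal O_{N_1,\dots,N_m}=\langle\psi_N|\kappa_N\rangle\prod_{k=1}^m\epsilon_{N_k}(\psi_{N_k}).
\end{equation}

\section{The dimer overlaps}
\label{sec:Dimers}

Each factor in \eqref{eqn:Factorisation} is an overlap of the form
\begin{equation}
  F_N(s,t)=\Bigl(\bra\up^{\otimes\delta}\otimes\bigl(s\bra{\dn\up}+t\bra{\up\dn}\bigr)^{\otimes n}\Bigr)\ket{\psi_N}.
\end{equation}
A determinant formula for these overlaps is known \cite[Theorem 4]{HL21}, and constant-term computations of this type go back to \cite{DZ}. To keep the argument complete, we derive the formula from \eqref{eqn:Phi} in Section~\ref{sec:Determinant}. We specialise it in Section~\ref{sec:Proof}.

\subsection{A determinant formula}
\label{sec:Determinant}

The following lemma is due to Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite{AFKNT}. Its inductive proof, and an application with essentially the substitution \eqref{eqn:XY} below, appear in \cite[Section 4]{FH}.

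\begin{lemma}
  \label{lem:Antisymmetriser}
  For indeterminates $X_1,\dots,X_n$ and $Y_1,\dots,Y_n$, we have
  \begin{equation}
    \sum_{\pi\in S_n}\sgn\pi\prod_{1\leqslant i\leqslant j\leqslant n}\bigl(Y_{\pi(j)}-X_{\pi(i)}\bigr)=\det_{k,j=1}^n\bigl(Y_k^j-X_k^j\bigr).
  \end{equation}
\end{lemma}
\begin{proof}
  The polynomial $f(z)=\prod_{i=1}^n(z-X_i)$ is monic of degree $n$. Hence, a column operation replaces the last column of the determinant by $f(Y_k)-f(X_k)=f(Y_k)$. We expand along this column. By induction on $n$, the $k$-th term of the expansion is the sum of the terms with $\pi(n)=k$ on the left-hand side.
\end{proof}

We write $\CT$ for the constant term of a Laurent series at the origin, and set
\begin{equation}
  \label{eqn:XY}
  X=u(1+u),\qquad Y=\frac{1+u}{u^2}.
\end{equation}

\begin{proposition}
  \label{prop:Dimers}
  For each $N\geqslant0$, we have
  \begin{equation}
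    \label{eqn:Dimers}
    F_N(s,t)=\det_{i,j=1}^n\CT\Bigl[(u+x)(t+s/u)(1+u)^\delta X^{i-1}Y^{j-1}\Bigr].
  \end{equation}
\end{proposition}
\begin{proof}
  The $k$-th dimer from the right contains the $k$-th down spin from the right. This spin has $N-a_{n+1-k}=2k-2$, with weight $t$, or $N-a_{n+1-k}=2k-1$, with weight $s$. Hence, $F_N(s,t)$ is the constant term of $\Phi\prod_k(t+s/u_k)u_k^{2-2k}$. Let $X_k,Y_k$ be the values of $X,Y$ at $u=u_k$. We have
  \begin{equation}
    X_j-X_i=(u_j-u_i)(1+u_i+u_j),\qquad Y_j-X_i=u_j^{-2}(1-u_iu_j)(1+u_j+u_iu_j),
  \end{equation}
  and therefore
  \begin{equation}
    F_N(s,t)=\CT\Bigl[\prod_{k}g(u_k)\prod_{i<j}(X_j-X_i)\prod_{i\leqslant j}(Y_j-X_i)\Bigr],
  \end{equation}
  where $g(u)=u^2(u+x)(t+s/u)(1+u+u^2)^{\delta-1}$ is a power series with $g(0)=0$.

  The constant term does not change under permutations of $u_1,\dots,u_n$. We average over them, apply Lemma~\ref{lem:Antisymmetriser}, and expand the two resulting determinants:
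  \begin{equation}
    F_N(s,t)=\frac1{n!}\CT\Bigl[\prod_kg(u_k)\det_{k,i=1}^n\bigl(X_k^{i-1}\bigr)\det_{k,j=1}^n\bigl(Y_k^j-X_k^j\bigr)\Bigr]
    =\det_{i,j=1}^n\CT\bigl[gX^{i-1}(Y^j-X^j)\bigr].
  \end{equation}
  Since $\CT[gX^k]=0$ for all $k\geqslant0$, the term $X^j$ may be dropped. For $\delta=1$, this is \eqref{eqn:Dimers}, because $u^2Y=1+u$. For $\delta=0$, we use $\CT[gX^{i-1}]=0$ and column operations to replace $Y^j$ by $Y^j+Y^{j-1}$. This gives \eqref{eqn:Dimers}, because $u^2(Y+1)=1+u+u^2$.
\end{proof}

\subsection{The spin-chain overlap}
\label{sec:Proof}

We need the cases $\mu=1$ and $\mu=0$ of the Mills-Robbins-Rumsey evaluation of $\det\binom{\mu+i+j}{2i-j}$ \cite{MRR}, \cite[Theorem 37]{Kr}:
\begin{equation}
  \label{eqn:MRR}
  \det_{i,j=0}^{n-1}\binom{i+j+1}{2i-j}=\gamma_{2n},\qquad\det_{i,j=0}^{n}\binom{i+j}{2i-j}=\gamma_{2n+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
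  By \eqref{eqn:Factorisation}, it is enough to show that $\langle\psi_N|\kappa_N\rangle=P_N$ and $\epsilon_N(\psi_N)=\gamma_N$ for all $N\geqslant0$.

  First, $\langle\psi_N|\kappa_N\rangle=F_N(1,x)$. We have $(u+x)(x+1/u)=(x-1)^2+xXY$ and
  \begin{equation}
    \CT\bigl[(1+u)^\delta X^iY^j\bigr]=\binom{i+j+\delta}{2j-i}=\binom{i+j+\delta}{2i-j+\delta}.
  \end{equation}
  Hence, the matrix in \eqref{eqn:Dimers} is the transpose of the matrix that defines $P_N$.

  Second, $\epsilon_N(\psi_N)=F_N(s,t)$ with $s=1/x$ and $t=(x-1)/x^2$, by the case $k=0$ of \eqref{eqn:Covectors}. For these values, $(u+x)(t+s/u)=u(Y+t)$. The entries in \eqref{eqn:Dimers} are thus $\CT[u(1+u)^\delta X^{i-1}(Y^j+tY^{j-1})]$. The term proportional to $t$ vanishes for $j=1$, and successive column operations remove it for $j=2,\dots,n$. We obtain
  \begin{equation}
    \epsilon_N(\psi_N)=\det_{i,j=1}^n\CT\bigl[u(1+u)^\delta X^{i-1}Y^j\bigr]=\det_{i,j=1}^n\binom{i+j-1+\delta}{2i-j-1+\delta}.
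  \end{equation}
  For $\delta=0$, this is the first determinant of \eqref{eqn:MRR} after a shift of the indices. For $\delta=1$, it is the second one, expanded along its first row $(1,0,\dots,0)$. In both cases, $\epsilon_N(\psi_N)=\gamma_N$.
\end{proof}

\section{Conclusion}
\label{sec:Conclusion}

We have shown that the ground state of the chain \eqref{eqn:H} is a projected dimer state, and deduced the overlap formula for any number of subchains. The argument explains why the overlap depends on $x$ only through the total length: all products of ground states with at most one odd factor lie in the same space $W_N$, on which $\bra{\psi_N}$ acts as $P_N\epsilon_N$. In particular, the logarithmic bipartite fidelity is
\begin{equation}
  \mathcal F_{N_1,N_2}=-\ln\frac{\gamma_{N_1}\gamma_{N_2}\,P_{N_1+N_2}}{\gamma_{N_1+N_2}\,P_{N_1}P_{N_2}}
\end{equation}
whenever $N_1$ and $N_2$ are not both odd. The expansion of this expression for long chains is a separate result \cite[Theorem 1.2]{HP}, which we have not revisited.

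Two questions suggest themselves. First, the component formula \eqref{eqn:Phi} enters only in Section~\ref{sec:Dimers}, and it would be interesting to obtain $P_N$ directly from the projection. Second, one may ask whether the overlaps of periodic and twisted chains at $\Delta=-\frac12$ can be factorised by a similar invariant subspace.

\end{document}
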